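# Strong Normalization and Classical Consistency of the Calculus of Inductive Constructions with Size Annotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Size annotations reduce the termination of recursive definitions to type-checking. With dependent types, type-checking relies in turn on normalization. In 2006, Barthe, Grégoire and Pastawski added size annotations to the Calculus of Inductive Constructions, the logic of Coq, and conjectured that the resulting system is strongly normalizing. To our knowledge, this has only been proved for fragments that further restrict where sizes may occur.

We prove the conjecture, using inaccessible cardinals, for a calculus with cumulative universes, an impredicative sort, inductive and coinductive families, strong and singleton elimination, and polarized subtyping. We also prove that this calculus is consistent with excluded middle, global choice and extensionality. Both results come from one model construction on untyped terms.

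Finally, we determine when the size variable of a recursive definition may occur in its body. Allowing this for results of sort Prop preserves both theorems. For Set, normalization is preserved but classical consistency is lost. For higher sorts, both fail.

## 1 Introduction

A sized type $I^a$ is the $a$-th approximation of a data type $I$ [12, 4, 1]. A recursive function is accepted if its body is defined on $I^{i+1}$ whenever the recursive calls are defined on $I^i$. Consider for instance the following functions on lists of numbers:

```
remove x nil        = nil
remove x (cons y l) = if (x == y) (remove x l) (cons y (remove x l))
dedup nil           = nil
dedup (cons x l)    = cons x (dedup (remove x l))
```

The call to `dedup` is not made on a subterm. It is accepted because `remove x` has type $list^i\Rightarrow list^i$.

Blanqui brought this method to the Calculus of Constructions with rewriting [6]. He then showed that type-checking is decidable there, provided that reduction preserves typing, is confluent and terminates [7]. His calculus has two sorts, whereas Coq has a hierarchy of universes above an impredicative sort, with data types at every level.

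Barthe, Grégoire and Pastawski [5] defined a sized version of this larger theory, called CIC^, and gave it a size inference algorithm. They left strong normalization, on which consistency and decidability depend, as a conjecture. It was later proved for fragments in which size variables only occur in types of a restricted shape [11, 18, 19]. When Chan, Li and Bowman implemented sized types in Coq, normalization and consistency still had to be conjectured [9].

The difficulty is that terms do not record all their sizes. One and the same abstraction has type $I^a\Rightarrow I^a$ for every $a$, so it does not determine the domain of a set-theoretic function. Sizes cannot simply be ignored either, since $I^a$ can be passed as an argument or returned by a computation.

A second question arises from the example. If `if` is an ordinary polymorphic function, as in the insertion sort of [7], then `remove` must apply it to the type $list^{i+1}$. CIC^ forbids this: the variable $i$ may not occur in the body of the definition. We therefore study calculi $\mathrm{CIC}_\sigma$ in which $i$ may occur in the body when the result type has sort $\sigma$. They all contain CIC^.

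We work in ZFC and assume that, for every $n$, there are $n$ inaccessible cardinals.

**Main Theorem.**

1. *$\mathrm{CIC}_{\mathsf{Prop}}$ and $\mathrm{CIC}_{\mathsf{Set}}$ are strongly normalizing and consistent. In particular, the conjecture of [5] holds.*
2. *$\mathrm{CIC}_{\mathsf{Prop}}$ is consistent with excluded middle, global choice, and functional and propositional extensionality.*
3. *$\mathrm{CIC}_{\mathsf{Set}}$ is inconsistent with these axioms. $\mathrm{CIC}_{\mathsf{Type}_1}$ is neither consistent nor normalizing.*

The proof builds on Miquel's untyped models [16, 17]. An element of our model is a term paired with a set of observations, which record the semantic types that can be extracted from it. The term component ignores sizes, while the observations do not. Recursive definitions are least fixpoints, and they have a meaning before any typing is considered. Sizes are only used to prove that these fixpoints belong to the expected types.

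**Outline.** Section 2 defines the calculi. In Section 3, we build the models and prove their soundness under some assumptions on data types. Section 4 shows that these assumptions can always be met. In Section 5, we deduce the Main Theorem. The proofs of four auxiliary lemmas are given after the references.

## 2 Terms and types

**Size algebra.** Sizes are given by $a::= i\mid a+1\mid\infty$, where $\infty+1$ is identified with $\infty$. They are ordered by the least quasi-ordering such that $a\le a+1$, $a\le\infty$ and $+1$ is monotone.

**Terms.** The sorts $s$ are $\mathsf{Prop}<\mathsf{Set}=\mathsf{Type}_0<\mathsf{Type}_1<\cdots$. The terms are:

$$t::= s\mid x\mid I^a\mid (x:T)U\mid [x:T]t\mid t\,u\mid c(\vec p;\vec t)\mid \mathsf{case}_P\,t\,\{c\Rightarrow t_c\}\mid \mathsf{fix}_k f{:}T.\,t\mid \mathsf{cofix}\, f{:}T.\,t$$

Here $(x:T)U$ is a product, written $T\Rightarrow U$ if it is not dependent, and $[x:T]t$ is an abstraction. A case analysis has one branch for each constructor $c$ of some data type. We let $\bot=(P:\mathsf{Prop})P$ and $\neg T=T\Rightarrow\bot$.

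The type $T$ of an abstraction or (co)fixpoint, the parameters $\vec p$ and the motive $P$ are called *tags*. Terms that differ only by sizes inside tags are identified. We write $\mathcal V(t)$ for the set of size variables occurring in $t$ outside tags. The term $|t|$ is obtained by replacing all sizes by $\infty$, and $\Lambda$ is the set of these terms. We abbreviate $I^\infty$ by $I$.

**Reduction.** If $r$ is a (co)fixpoint with variable $f$ and body $t$, let $r^\circ=t\{f\mapsto r\}$. The relation $\to$ applies the following rules anywhere, including in tags:

$$\begin{array}{rcll}
([x:T]t)\,u&\to&t\{x\mapsto u\}\\
\mathsf{case}_P\;c(\vec p;\vec u)\,\{\ldots\}&\to&t_c\,\vec u\\
r\,\vec u\;c(\vec p;\vec v)&\to&r^\circ\,\vec u\;c(\vec p;\vec v)&(r\text{ a }\mathsf{fix}_k,\ |\vec u|=k)\\
\mathsf{case}_P\,(r\,\vec u)\,\{\ldots\}&\to&\mathsf{case}_P\,(r^\circ\,\vec u)\,\{\ldots\}&(r\text{ a }\mathsf{cofix})
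\end{array}$$

Let SN denote strong normalization. Evaluation contexts are

$$E::=[\,]\mid E\,u\mid\mathsf{case}_P\,E\,\{\ldots\}\mid r\,\vec u\,E\qquad(r\text{ a }\mathsf{fix}_k,\ |\vec u|=k).$$

A term $E[x]$ is *neutral*. A *weak head step* $\to_w$ contracts a redex in the hole of some $E$.

**Lemma 1.**

1. *$E[x]$ is SN if the terms occurring in $E$ are SN.*
2. *A redex is SN if its proper subterms and its contractum are SN.*
3. *If $t$ is SN, $t\to_w^*t'$ and $E[t']$ is SN, then $E[t]$ is SN.*

**Conversion.** Let $\approx$ be the least congruence that contains $\to$, relates every cofixpoint $r$ to $r^\circ$, and relates terms that differ only in their tags. It is larger than the usual conversion, which only strengthens our positive results.

Once tags are deleted, $\approx$ is generated by an orthogonal system, and such systems are confluent [13]. Thus, convertible constructor terms have the same constructor and convertible arguments, and similarly for products and for terms $I^a\vec u$. Moreover, no term headed by a sort, a product or some $I^a$ is convertible to a neutral term.

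**Subtyping.** A *polarity* $\pi$ is a finite sequence over $\{+,-,\circ\}$. For sequences of equal length, $\vec u\le^\pi\vec v$ means that $u_k\le v_k$ if $\pi_k=+$, that $v_k\le u_k$ if $\pi_k=-$, and that $u_k\approx v_k$ at all other positions.

Subtyping is defined in Figure 1 under a set $H$ of hypotheses. A hypothesis $i\le i'$ extends the size ordering. The other hypotheses have the form $x\le_\pi x'$, with $\pi$ omitted when empty. Hypotheses only serve to express monotonicity, and $H$ is empty unless we say otherwise. Telescopes, that is, sequences of declarations $\vec x:\vec T$, are compared componentwise.

**Fig. 1.** Subtyping rules

$$\text{(refl) } T\le T\qquad \text{(sort) } s\le s'\ \ (s<s')\qquad \text{(conv) }\frac{T\approx T'\quad T'\le U'\quad U'\approx U}{T\le U}$$

$$\text{(prod) }\frac{T'\le T\quad U\le U'}{(x:T)U\le(x:T')U'}\qquad \text{(hyp) }\frac{(x\le_\pi x')\in H\quad\vec u\le^\pi\vec v}{x\,\vec u\le x'\,\vec v}$$

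$$\text{(data) }\frac{\vec u\le^{\pi_I}\vec v}{I^a\vec u\le I^b\vec v}\quad(a\le b\text{ if } I\text{ is inductive},\ b\le a\text{ if } I\text{ is coinductive})$$

**Data types.** A signature is a finite sequence of declarations. Each one introduces an inductive or coinductive type $I$ with parameters $\Phi$ (binding $\vec x$), a polarity $\pi_I$ for these parameters, indices $\Psi$ (binding $\vec y$) and a sort $s_I$. Let $K_I=(\Phi)(\Psi)s_I$.

Each constructor $c$ has arguments $\Delta_c=\vec z:\vec T$ and result indices $\vec v_c$. In $\Delta_c$, a variable $X$ stands for $I$. All these terms are in $\Lambda$ and mention only earlier declarations. We require the following, in the signature preceding $I$:

- **(D1)** The environment $X:K_I,\Phi,\Delta_c$ is valid, and $\vec v_c:\Psi$ in it.
- **(D2)** Each $T_k$ either does not contain $X$, or is *recursive*: it is convertible to some $(\Theta)X\vec w$ where $X$ occurs neither in $\Theta$ nor in $\vec w$.
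- **(D3)** If $s_I\ne\mathsf{Prop}$, then each $T_k$, and each type in each $\Theta$, has sort $s_I$.
- **(D4)** Let a prime denote the renaming of $X$ and of the parameters of polarity $+$ or $-$ to fresh variables. Let $H$ consist of $X\le_{\pi_I}X'$, of $x_k\le x_k'$ for polarity $+$, and of $x_k'\le x_k$ for polarity $-$. Then $\Psi\le\Psi'$ and $\Delta_c\le\Delta_c'$ under $H$, and $\vec v_c{}'=\vec v_c$.

A type $I$ of sort $\mathsf{Prop}$ is *squashed* unless it has at most one constructor and all the $T_k$ have sort $\mathsf{Prop}$. Equality is not squashed. Neither is the accessibility predicate, which can be declared since parameters may vary in recursive occurrences.

We write $\Delta_c^a$ for $\Delta_c\{X\mapsto I^a\}$, and a suffix $[\vec p]$ for the substitution of $\vec p$ for $\vec x$.

**Typing.** Fix a sort $\sigma$. The empty environment is valid, and $\Gamma,x:T$ is valid if $\Gamma\vdash T:s$ and $x$ is fresh. The rules of $\mathrm{CIC}_\sigma$ are given in Figure 2, where $\Gamma$ is always valid. The judgment $\Gamma\vdash\vec t:\Delta$ means that each $t_k$ has the $k$-th type of $\Delta$ instantiated by $t_1,\ldots,t_{k-1}$.

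**Fig. 2.** Typing rules

$$\text{(ax) }\ \Gamma\vdash\mathsf{Prop}:\mathsf{Type}_1\qquad\Gamma\vdash\mathsf{Type}_n:\mathsf{Type}_{n+1}\qquad\text{(var) }\frac{(x:T)\in\Gamma}{\Gamma\vdash x:T}\qquad\text{(size) }\ \Gamma\vdash I^a:K_I$$

$$\text{(prod) }\frac{\Gamma\vdash T:s\quad\Gamma,x:T\vdash U:s'}{\Gamma\vdash(x:T)U:s'}\ \ (s\le s'\text{ or }s'=\mathsf{Prop})\qquad\text{(sub) }\frac{\Gamma\vdash t:T\quad\Gamma\vdash U:s\quad T\le U}{\Gamma\vdash t:U}$$

$$\text{(abs) }\frac{\Gamma\vdash(x:T)U:s\quad\Gamma,x:T\vdash t:U}{\Gamma\vdash[x:T]t:(x:T)U}\qquad\text{(app) }\frac{\Gamma\vdash t:(x:T)U\quad\Gamma\vdash u:T}{\Gamma\vdash t\,u:U\{x\mapsto u\}}$$

$$\text{(con) }\frac{\Gamma\vdash\vec p\,\vec t:\Phi,\Delta_c^a}{\Gamma\vdash c(\vec p;\vec t):I^{a+1}\,\vec p\ \vec v_c[\vec p]\{\vec z\mapsto\vec t\}}$$

$$\text{(case) }\frac{\Gamma\vdash t:I^{a+1}\vec p\,\vec u\qquad\Gamma\vdash P:(\Psi[\vec p])\,I^{a+1}\vec p\,\vec y\Rightarrow s\qquad\Gamma\vdash t_c:(\Delta_c^a[\vec p])\,P\ \vec v_c[\vec p]\ c(\vec p;\vec z)\ \text{ for all }c}{\Gamma\vdash\mathsf{case}_P\,t\,\{c\Rightarrow t_c\}:P\,\vec u\,t}$$

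$$\text{(rec) }\frac{\Gamma\vdash T:s\qquad\Gamma,f:T\vdash t:T\{i\mapsto i+1\}\qquad\big(i\notin\mathcal V(t)\ \text{ or }\ \Gamma,\Delta\vdash U:\sigma\big)}{\Gamma\vdash\mathsf{rec}\,f{:}T.\,t\{i\mapsto\infty\}:T\{i\mapsto a\}}$$

In (case), $s=\mathsf{Prop}$ if $I$ is squashed. In (rec), $i\notin\mathcal V(\Gamma)$, $T\approx(\Delta)U$, and one of the following holds, where $i'$ is fresh:

- $\mathsf{rec}$ is $\mathsf{fix}_k$, $\Delta=\Delta_0,x:I^i\vec u$ with $|\Delta_0|=k$ and $I$ inductive, $i\notin\mathcal V(\Delta_0,\vec u)$, and $U\le U\{i\mapsto i'\}$ under $i\le i'$.
- $\mathsf{rec}$ is $\mathsf{cofix}$, $U=I^i\vec u$ with $I$ coinductive, $i\notin\mathcal V(\vec u)$, and $\Delta\{i\mapsto i'\}\le\Delta$ under $i\le i'$.

CIC^ has the usual conversion, has no coinductive types, and always requires $i\notin\mathcal V(t)$. The remaining differences are matters of presentation, which we discuss after the references.

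## 3 Soundness of typing

We build two models at once. Model **(N)** is for normalization, and there we assume $\sigma\le\mathsf{Set}$. Model **(C)** is for the classical axioms, and there we assume $\sigma=\mathsf{Prop}$.

Model (C) forgets terms. In it, $\Lambda$ is collapsed to one point, which counts as SN and not as neutral, and all other conditions on term components are void.

Fix $N$ such that the signature and the derivation under study use no sort above $\mathsf{Type}_N$, and discard the higher sorts. Fix inaccessible cardinals $\kappa_0<\cdots<\kappa_N<\kappa$. Terms are coded as hereditarily finite sets, and $V_\lambda$ is the cumulative hierarchy.

**Definition 1 (Elements).** *Tokens* are generated by

$$\tau::= z\mid k.\tau\mid (t,b)\mapsto\tau$$

where $z\in V_\kappa$ is called an *atom*, $k\in\mathbb N$, $t\in\Lambda$, and $b$ is a set of fewer than $\kappa$ tokens. Tokens are coded as tagged tuples, so they belong to $V_\kappa$. *Conflict* is defined by recursion on rank, and holds only in the following cases:

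- two distinct atoms conflict;
- $k.\tau$ and $k.\tau'$ conflict if $\tau$ and $\tau'$ do;
- $(t,b)\mapsto\tau$ and $(t',b')\mapsto\tau'$ conflict if $t\approx t'$, $b\cup b'$ is conflict-free, and $\tau$ and $\tau'$ conflict.

A *value* is a conflict-free set of tokens. Two values are *coherent* if their union is a value. An *element* is a pair $e=(t,d)$ of a term of $\Lambda$ and a value. It is *small* if $d\in V_\kappa$.

We write $(t,d)\sqsubseteq(t',d')$ if $t\approx t'$ and $d\subseteq d'$, and $\equiv$ for the associated equivalence. Let $(t,d){\restriction}\lambda=(t,d\cap V_\lambda)$. These notations extend to tuples.

A map $\varphi$ from tuples of elements to values is *continuous* if it is monotone and $\varphi(\vec e)=\bigcup_{\lambda<\kappa}\varphi(\vec e{\restriction}\lambda)$. A map into elements is continuous if its value component is continuous and its term component depends only on the terms of $\vec e$ and respects $\approx$.

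In (C), let $\mathrm{hd}(c)=\{c\}$ if the type of $c$ has several constructors. In all other cases, let $\mathrm{hd}(c)=\emptyset$. We define:

$$\begin{aligned}
(t,d)\cdot(u,d')&=\big(t\,u,\ \{\tau\mid (e\mapsto\tau)\in d\text{ for some }e\sqsubseteq(u,d')\}\big)\\
\mathrm{lam}(\varphi)&=\{e\mapsto\tau\mid e\text{ small},\ \tau\in\varphi(e)\}\\
\mathrm{con}_c(\vec d)&=\mathrm{hd}(c)\cup\{k.\tau\mid\tau\in d_k\}\\
d/k&=\{\tau\mid k.\tau\in d\}
\end{aligned}$$

A set $O$ of $n$-tuples of elements is *$\lambda$-open* if it is closed under enlarging values and under ${\restriction}\lambda$. It is then $\lambda'$-open for all $\lambda'\ge\lambda$. It is *open* if it is $\lambda$-open for some $\lambda<\kappa$. It is *flat* if it is $0$-open, which means that membership depends on terms only.

The *components* of $O$ are the classes of the equivalence $\sim$ generated by $\sqsubseteq$ on $O$. This equivalence will play the role of equality. A map on $O$ is *locally constant* if it is constant on components. If $O$ is $\lambda$-open, then it has fewer components than any inaccessible cardinal above $\lambda$.

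**Lemma 2.**

1. *Application, $\mathrm{con}_c$ and $d\mapsto d/k$ are continuous, and continuous maps compose. If $\varphi(\vec e,e)$ is continuous, then so is $\vec e\mapsto\mathrm{lam}(\varphi(\vec e,\cdot))$, and applying this value to $e$ gives the value $\varphi(\vec e,e)$.*
2. *If, moreover, the term $r(\vec e)$ depends only on the terms of $\vec e$ and respects $\approx$, then $d\mapsto\varphi(\vec e,(r(\vec e),d))$ has a least fixpoint, which is continuous in $\vec e$.*
3. *Let $\varphi$ be a locally constant map from an open set $O$ to values. Extend it to the tuples equivalent to a member of $O$, and by $\emptyset$ elsewhere. This extension is continuous. We write $\mathrm{tab}(\varphi)$ for its iterated abstraction.*
4. *In (C), if $\varphi(\vec e)$ is coherent with $g\cdot\vec e$ for all $\vec e\in O$, then $\mathrm{tab}(\varphi)$ is coherent with $g$.*

Let $\top$ be the set of elements whose term is SN. Let $\mathsf{Ne}\subseteq\top$ consist of those whose term weak-head reduces to a neutral term. In (C), $\mathsf{Ne}$ is empty.

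**Definition 2 (Semantic types).** A *type* is an open set $A$ of elements such that:

- $\mathsf{Ne}\subseteq A\subseteq\top$;
- if $t$ is SN, $t\to_w^*t'$ and $(t',d)\in A$, then $(t,d)\in A$;
- in (C), $A$ has a *selector*, that is, a locally constant map $\chi:A\to A$ such that $\chi(e)$ is always coherent with $e$.

We say *by expansion* when we use the second condition together with Lemma 1. Selectors will give functional extensionality. In (C), coherent members of an open set lie in the same component, since their union is above both. Flat sets have the constant selector $\emptyset$, so $\mathsf{Ne}$ and $\top$ are flat types in both models.

The *flat sorts* are $\mathsf{Prop}$ and $\mathsf{Set}$ in (N), and only $\mathsf{Prop}$ in (C). Thus $\sigma$ is flat. If $s$ is flat, a type has *level* $s$ when it is flat. Otherwise $s=\mathsf{Type}_n$, and a type has level $s$ when it is $\lambda$-open for some $\lambda<\kappa_n$.

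The *code* of a type $A$ is the atom $\ulcorner A\urcorner=(\lambda,\{e{\restriction}\lambda\mid e\in A\})$, where $\lambda$ is least such that $A$ is $\lambda$-open. It determines $A$. We define a partial decoding map:

$$\mathrm{El}(t,d)=\begin{cases}\mathsf{Ne}&\text{if }t\text{ is convertible to a neutral term,}\\ A&\text{if it is not and }\ulcorner A\urcorner\in d.\end{cases}$$

A value contains at most one atom. Hence, if $\mathrm{El}(e)$ is defined and $e\sqsubseteq e'$, then $\mathrm{El}(e')=\mathrm{El}(e)$. For a type $A$ and a locally constant map $B$ from $A$ to types, let

$$\Pi(A,B)=\{g\mid g\cdot e\in B(e)\text{ for all }e\in A\},\qquad\mathcal U_s=\{e\in\top\mid\mathrm{El}(e)\text{ is defined and has level }s\}.$$

**Lemma 3.**

1. *$\Pi(A,B)$ is a type. It is flat if all the $B(e)$ are flat. It is $\lambda$-open if $A$ is $\mu$-open, all the $B(e)$ are $\lambda$-open, and $\lambda>\mu$ is a limit. It has level $s$ if $A$ and all the $B(e)$ have level $s$.*
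2. *In (C), $g\sim g'$ in $\Pi(A,B)$ iff $g\cdot e\sim g'\cdot e$ in $B(e)$ for all $e\in A$.*
3. *$\mathcal U_s$ is a type and grows with $s$. It has level $s'$ if $s:s'$ is an axiom.*

An element $(t,d)$ *matches* $c(\vec e)$ if $t\approx c(\vec p;\vec u)$, $\mathrm{hd}(c)\subseteq d$ and $e_k=(u_k,d/k)$ for all $k$. Among the constructors of one data type, $c$ is then unique, and $\vec e$ is unique up to $\equiv$.

**Definition 3 (Interpretation).** A *valuation* $\rho$ maps term variables to elements and size variables to ordinals $\le\kappa$. Let $\infty\rho=\kappa$ and $(a+1)\rho=\min(a\rho+1,\kappa)$. Assume given a value for each data type $I$ and each ordinal $\alpha\le\kappa$.

For every term $t$, typable or not, we define an element $[\![t]\!]\rho$, and we write $\langle t\rangle\rho$ for $\mathrm{El}([\![t]\!]\rho)$. The term of $[\![t]\!]\rho$ is $|t|\rho$, obtained by substituting the terms of $\rho$ in $|t|$. Its value is:

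- for $x$, the value of $\rho(x)$;
- for $s$, $\{\ulcorner\mathcal U_s\urcorner\}$;
- for $I^a$, the value given for $I$ and $a\rho$;
- for $(x:T)U$, $\{\ulcorner\Pi(A,B)\urcorner\}$ if $A=\langle T\rangle\rho$ is defined and $B(e)=\langle U\rangle\rho[x\mapsto e]$ is defined for all $e\in A$, and $\emptyset$ otherwise;
- for $[x:T]u$, $\mathrm{lam}$ of the map sending $e$ to the value of $[\![u]\!]\rho[x\mapsto e]$;
- for $u\,v$, the value of $[\![u]\!]\rho\cdot[\![v]\!]\rho$;
- for $c(\vec p;\vec u)$, $\mathrm{con}_c$ of the values of $[\![\vec u]\!]\rho$;
- for $\mathsf{case}_P\,u\,\{c\Rightarrow t_c\}$, the value of $[\![t_c]\!]\rho\cdot\vec e$ if $[\![u]\!]\rho$ matches $c(\vec e)$ for one of the branches, and $\emptyset$ otherwise;
- for $r=\mathsf{rec}\,f{:}T.\,u$, the least $d$ that equals the value of $[\![u]\!]\rho[f\mapsto(|r|\rho,d)]$.

For a telescope $\Delta=\vec x:\vec T$, let $\langle\Delta\rangle\rho$ be the set of tuples $\vec e$ such that $e_k\in\langle T_k\rangle\rho[x_{<k}\mapsto e_{<k}]$ for all $k$. It is *defined* if each of these types is defined whenever the preceding memberships hold. We call them the types *met in* $\langle\Delta\rangle\rho$.

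**Lemma 4.**

1. *$[\![t]\!]\rho$ is well defined and continuous in the elements assigned to the free variables of $t$. In particular, once defined, $\langle t\rangle\rho$ does not change when these elements increase.*
2. *$[\![t\{x\mapsto u\}]\!]\rho=[\![t]\!]\rho[x\mapsto[\![u]\!]\rho]$ and $[\![t\{i\mapsto a\}]\!]\rho=[\![t]\!]\rho[i\mapsto a\rho]$.*
3. *If $t\approx u$, then $[\![t]\!]\rho\equiv[\![u]\!]\rho$.*
4. *A defined $\langle\Delta\rangle\rho$ is open. It is $\lambda$-open if all the types met in it are. If they all have level $\mathsf{Type}_n$, then they are all $\lambda$-open for a single $\lambda<\kappa_n$.*

We now interpret subtyping. Let $e\le e'$ mean that $\mathrm{El}(e\cdot\vec g)\subseteq\mathrm{El}(e'\cdot\vec g)$ for every tuple $\vec g$ for which both sides are defined. Define $\le^\pi$ on tuples from $\le$ and $\equiv$, as on terms. Let $e\le_\pi e'$ mean that $\mathrm{El}(e\cdot\vec g)\subseteq\mathrm{El}(e'\cdot\vec g\,')$ whenever $\vec g\le^\pi\vec g\,'$ and both sides are defined. This gives a meaning to "$\rho$ satisfies $H$".

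We write $\rho\models\Gamma$ if, for all $(x:T)\in\Gamma$, $\langle T\rangle\rho$ is defined and contains $\rho(x)$. A judgment $\Gamma\vdash t:T$ is *true* if, for all $\rho\models\Gamma$, $\langle T\rangle\rho$ is defined and contains $[\![t]\!]\rho$.

**Assumptions on data types.** Our first assumption on each declared type $I$ is:

- **(A1)** The typing judgments in (D1) and (D3), including those expressing validity, are true. So are the judgments $T_k:\mathsf{Prop}$ if $I$ has sort $\mathsf{Prop}$ and is not squashed.

Then $O=\langle\Phi,\Psi\rangle$ is defined. A *family* is a locally constant map $\xi$ from $O$ to types of level $s_I$. We represent it by the element

$$\hat\xi=\big(I,\ \mathrm{tab}(o\mapsto\{\ulcorner\xi(o)\urcorner\})\big).$$

The type $\mathrm{El}(\hat\xi\cdot\vec g)$ is defined exactly when $\vec g\equiv o$ for some $o\in O$, and it is then $\xi(o)$. Hence $\hat\xi\in\langle K_I\rangle$. Let $\xi\le\xi'$ mean that $\xi(o)\subseteq\xi'(o')$ whenever $o\le^{\pi_I}o'$. This implies $\hat\xi\le_{\pi_I}\hat\xi'$.

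We write $t\Downarrow v$ if there is a sequence of SN terms from $t$ to $v$ in which every step is a weak head step or, when $I$ is coinductive, the replacement of a term $r\,\vec u$ by $r^\circ\vec u$ with $r$ a cofixpoint. We write $(t,d)\rhd c(\vec e)$ if $(t,d)$ matches $c(\vec e)$ with a witness such that $t\Downarrow c(\vec p;\vec u)$.

Below, valuations are displayed by listing the elements assigned to $X$, $\vec x$ and $\vec z$.

**Definition 4 (One-step operator).** Let $\xi$ be a family, and let $o=\vec q\,\vec\jmath\in O$ be split into parameters and indices. The set $F(\xi)(o)$ consists of the elements $e=(t,d)$ such that either $t\Downarrow v$ for some neutral $v$, or there are $c$ and $\vec e$ with

$$e\rhd c(\vec e),\qquad\vec e\in\langle\Delta_c\rangle(\hat\xi,\vec q),\qquad[\![\vec v_c]\!](\vec q,\vec e)\sim\vec\jmath\ \text{ in }\langle\Psi\rangle(\vec q).$$

If $I$ is squashed, we then close this set under arbitrary changes of values.

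The other assumptions are that there are families $I_\alpha$, for $\alpha\le\kappa$, such that $[\![I^a]\!]\rho=\hat I_{a\rho}$ and:

- **(A2)** Pointwise, $I_\alpha=\mathsf{Ne}\cup\bigcup_{\beta<\alpha}F(I_\beta)$ if $I$ is inductive, and $I_\alpha=\top\cap\bigcap_{\beta<\alpha}F(I_\beta)$ if $I$ is coinductive.
- **(A3)** $I_{\alpha+1}=F(I_\alpha)$ for $\alpha<\kappa$, and $I_\kappa=F(I_\kappa)$.
- **(A4)** For $\beta\le\alpha$, $I_\beta\le I_\alpha$ if $I$ is inductive, and $I_\alpha\le I_\beta$ if $I$ is coinductive.

**Lemma 5.** *Assume (A1)–(A4). If $T\le U$ under $H$ and $\rho$ satisfies $H$, then $[\![T]\!]\rho\le[\![U]\!]\rho$.*

*Proof.* By induction on the derivation. Rule (refl) is trivial, and (conv) follows from Lemma 4(3).

A sort or a product applied to arguments has no decoding, so only the empty tuple matters in (sort) and (prod). For (sort), use Lemma 3(3). For (prod), assume that the two sides denote $\Pi(A,B)$ and $\Pi(A',B')$. By induction, $A'\subseteq A$ and $B(e)\subseteq B'(e)$ for all $e\in A'$. The inclusion follows.

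In (hyp) and (data), the heads are related by $\le_\pi$, by hypothesis or by (A4). The arguments are related by $\le^\pi$ by induction, and they remain so when the same tuple is appended to both. ∎

**Theorem 1 (Soundness).** *Under (A1)–(A4), every derivable judgment is true.*

*Proof.* By induction on derivations. Let $\rho\models\Gamma$. Claims of strong normalization concern (N) only, where every type contains $(x,\emptyset)$ for every variable $x$.

Rule (var) is immediate, and (ax) is Lemma 3(3). Rule (size) holds because $\hat I_\alpha\in\langle K_I\rangle$. Rules (app) and (sub) follow from Lemmas 4(2) and 5.

**(prod)** By induction and Lemma 3, the product denotes a type of level $s'$. Its term is SN, by the first premise and by the second one at $x\mapsto(x,\emptyset)$, with $x$ chosen fresh.

**(abs)** By the first premise, the product denotes some $\Pi(A,B)$ and the tag $|T|\rho$ is SN. Let $e\in A$. The term of $[\![[x:T]t]\!]\rho\cdot e$ is a redex. Contracting it gives the element $[\![t]\!]\rho[x\mapsto e]$, which is in $B(e)$. The body of the abstraction is SN, since one of its instances is. We conclude by expansion.

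**(con)** Let $\alpha=a\rho$, $\vec q=[\![\vec p]\!]\rho$ and $\vec e=[\![\vec t]\!]\rho$. By induction, $\vec q\in\langle\Phi\rangle$ and $\vec e\in\langle\Delta_c\rangle(\hat I_\alpha,\vec q)$. By (A1), $o=\vec q\,[\![\vec v_c]\!](\vec q,\vec e)$ is in $O$. Since $[\![c(\vec p;\vec t)]\!]\rho\rhd c(\vec e)$, this element is in $F(I_\alpha)(o)$, which is the required type by (A3).

**(case)** Let $\alpha=a\rho$ and $e=[\![t]\!]\rho$. By the first premise and (A3), there is $\vec q\,\vec\jmath\in O$ equivalent to $[\![\vec p\,\vec u]\!]\rho$ such that $e\in F(I_\alpha)(\vec q\,\vec\jmath)$. Let

$$C(\vec\jmath\,',e')=\mathrm{El}([\![P]\!]\rho\cdot\vec\jmath\,'\cdot e').$$

By the second premise, this is a type of level $s$ whenever $\vec\jmath\,'\in\langle\Psi\rangle(\vec q)$ and $e'\in F(I_\alpha)(\vec q\,\vec\jmath\,')$. We must show that the case analysis belongs to $C(\vec\jmath,e)$.

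The motive and the branches are SN. Moreover, every step of a sequence $|t|\rho\Downarrow v$ becomes a weak head step under $\mathsf{case}$. So, if $|t|\rho\Downarrow v$ with $v$ neutral, we conclude by expansion.

Otherwise, Definition 4 provides $e_0\rhd c(\vec e)$ with $\vec e\in\langle\Delta_c\rangle(\hat I_\alpha,\vec q)$ and $\vec\jmath_0=[\![\vec v_c]\!](\vec q,\vec e)\sim\vec\jmath$. Here $e_0$ has the same term as $e$, and $e_0=e$ unless $I$ is squashed. Let $e_1=[\![c(\vec p;\vec z)]\!]\rho[\vec z\mapsto\vec e]$. Since $\approx$ ignores tags, $e_1\sqsubseteq e_0$. By the third premise,

$$[\![t_c]\!]\rho\cdot\vec e\ \in\ C(\vec\jmath_0,e_1)=C(\vec\jmath_0,e_0)=C(\vec\jmath,e_0)=C(\vec\jmath,e).$$

The first equality is monotonicity. For the second, follow a chain of comparable tuples from $\vec\jmath_0$ to $\vec\jmath$. The set $F(I_\alpha)(\vec q\,\vec\jmath\,')$ is the same all along the chain, so $C(\vec\jmath\,',e_0)$ stays defined, and hence constant. The third equality needs proof only if $I$ is squashed. In that case, $e_0$ and $e$ are both above $e{\restriction}0\in F(I_\alpha)(\vec q\,\vec\jmath)$.

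If $I$ is not squashed, the case analysis has the same value as $[\![t_c]\!]\rho\cdot\vec e$. If $I$ is squashed, $C(\vec\jmath,e)$ is flat and the value does not matter. In both cases, we conclude by expansion.

**(rec)** Let $\rho_\alpha=\rho[i\mapsto\alpha]$. Since $i\notin\mathcal V(\Gamma)$, we have $\rho_\alpha\models\Gamma$. Thus $T_\alpha=\langle T\rangle\rho_\alpha=\langle(\Delta)U\rangle\rho_\alpha$ is defined for all $\alpha\le\kappa$.

Let $(r,d)$ be the interpretation of the (co)fixpoint. The term $r$ is SN, by the first premise and by the second one at $f\mapsto(f,\emptyset)$. We claim that, for $\beta<\kappa$,

$$(r,d)\in T_\beta\quad\text{implies}\quad(r^\circ,d)\in T_{\beta+1}.\tag{$*$}$$

Indeed, the second premise gives $[\![t]\!]\rho_\beta[f\mapsto(r,d)]\in T_{\beta+1}$, and the term of this element is $r^\circ$. If $i\notin\mathcal V(t)$, its value is $d$ by the fixpoint equation. Otherwise, $U$ has the flat sort $\sigma$. Then $T_{\beta+1}$ is flat by Lemma 3, and the value does not matter.

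We now prove $(r,d)\in T_\alpha$ by induction on $\alpha\le\kappa$. The case $\alpha=a\rho$ is the conclusion.

*Fixpoints.* Let $\vec e\,e\in\langle\Delta\rangle\rho_\alpha$, with terms $\vec w\,w$. Then $e\in I_\alpha(o)$ for some $o$, and neither $o$ nor $\langle\Delta_0\rangle\rho_\alpha$ depends on $\alpha$. If $e\in\mathsf{Ne}$, then $(r,d)\cdot\vec e\cdot e\in\mathsf{Ne}$ by Lemma 1, and we are done.

Otherwise, by (A2), $e\in F(I_\beta)(o)$ for some $\beta<\alpha$, with a witness $w\to_w^*v$ where $v$ is a constructor term. Let $e'$ be $e$ with its term replaced by $v$. Then $e'\equiv e$ and $e'\in I_{\beta+1}(o)$. By the induction hypothesis, $(*)$ and Lemma 5,

$$(r^\circ,d)\cdot\vec e\cdot e'\ \in\ \langle U\rangle\rho_{\beta+1}[\vec e\,e']\ \subseteq\ \langle U\rangle\rho_\alpha[\vec e\,e].$$

Since $r\,\vec w\,w\to_w^*r\,\vec w\,v\to_w r^\circ\vec w\,v$, we conclude by expansion.

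*Cofixpoints.* Let $\vec e\in\langle\Delta\rangle\rho_\alpha$, with terms $\vec w$. The result type is $I_\alpha(o)$, where $o$ does not depend on $\alpha$. The term $r\,\vec w$ is SN, since its reductions take place in $r$ or in $\vec w$.

Let $\beta<\alpha$. By Lemma 5, $\vec e\in\langle\Delta\rangle\rho_{\beta+1}$. By the induction hypothesis and $(*)$, $(r^\circ,d)\cdot\vec e\in F(I_\beta)(o)$. Since $r\,\vec w\Downarrow r^\circ\vec w$, we also have $(r,d)\cdot\vec e\in F(I_\beta)(o)$. By (A2), $(r,d)\cdot\vec e\in I_\alpha(o)$. ∎

## 4 Interpreting data types

We now prove that (A1)–(A4) can be satisfied. We show that $F$ is monotone (Lemma 6), that its iterates stay in the universe of $I$ (Lemma 7), and that it preserves selectors (Lemma 8). Theorem 2 combines these facts.

Assume that the declarations preceding $I$ have been interpreted and satisfy (A1)–(A4). Theorem 1 for this shorter signature gives (A1) for $I$, so $F$ is defined.

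By Lemma 4(1), $F(\xi)(o)$ is closed under enlarging values and is locally constant in $o$. By definition, it lies between $\mathsf{Ne}$ and $\top$ and satisfies the second condition of Definition 2. These properties pass to the unions and intersections in (A2).

**Lemma 6.** *If $\xi\le\xi'$, then $F(\xi)\le F(\xi')$.*

*Proof.* Let $\vec q\,\vec\jmath\le^{\pi_I}\vec q\,'\vec\jmath\,'$ in $O$. Assign $\hat\xi,\vec q$ to the unprimed variables of (D4), and the corresponding members of $\hat\xi',\vec q\,'$ to the primed ones. This valuation satisfies $H$. Applying Lemma 5 along the telescopes gives

$$\langle\Psi\rangle(\vec q)\subseteq\langle\Psi\rangle(\vec q\,'),\qquad\langle\Delta_c\rangle(\hat\xi,\vec q)\subseteq\langle\Delta_c\rangle(\hat\xi',\vec q\,'),$$

and the same inclusions for their prefixes. Moreover, $\vec\jmath\equiv\vec\jmath\,'$, and $[\![\vec v_c]\!](\vec q,\vec e)\equiv[\![\vec v_c]\!](\vec q\,',\vec e)$ because $\vec v_c{}'=\vec v_c$. Thus every condition of Definition 4 is preserved. ∎

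**Lemma 7.** *If $s_I$ is flat, then every $F(\xi)(o)$ is flat. Otherwise, let $s_I=\mathsf{Type}_n$. There is a map $\lambda:O\to\kappa_n$ such that, if $\xi(o)$ is $\lambda(o)$-open for all $o$, then $F(\xi)(o)$ is $\lambda(o)$-open for all $o$.*

*Proof.* The squashed case holds by definition, so assume that $I$ is not squashed. Let $o=\vec q\,\vec\jmath$.

We start with an observation. Assume that $\langle\Delta_c\rangle(\hat\xi,\vec q)$ is $\lambda$-open for every $c$, where either $\lambda$ is a limit, or $\lambda=0$ and all the $\mathrm{hd}(c)$ are empty. Then $F(\xi)(o)$ is $\lambda$-open. Indeed, $e\rhd c(\vec e)$ implies $e{\restriction}\lambda\rhd c(\vec e{\restriction}\lambda)$, and the indices computed from $\vec e{\restriction}\lambda$ are below those computed from $\vec e$. Taking $\lambda=0$ settles the flat case.

In the other case, let $\xi_\top$ be the family with constant value $\top$. Every family satisfies $\xi\le\xi_\top$. So, by the proof of Lemma 6, each prefix of $\langle\Delta_c\rangle(\hat\xi,\vec q)$ is included in the same prefix at $\xi_\top$.

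By (D3) and Lemma 4(4), there is $\mu(o)<\kappa_n$ such that all the types met at $(\hat\xi_\top,\vec q)$ in the following telescopes are $\mu(o)$-open:

- each $\Delta_c$;
- each $z_{<k}:T_{<k},\Theta$, where $T_k\approx(\Theta)X\vec w$ is recursive.

Consider a telescope of the second kind, and a tuple $\vec g$ in it with $\vec g=\vec g{\restriction}\mu(o)$. Since $\langle X\vec w\rangle$ is defined there, we can choose a member of $O$ equivalent to $[\![\vec w]\!](\vec q,\vec g)$. Call it a *successor* of $o$.

Each $o$ has fewer than $\kappa_n$ successors. So the closure $R(o)$ of $\{o\}$ under successors has size less than $\kappa_n$. Let

$$\lambda(o)=\sup\{\mu(o')\mid o'\in R(o)\}+\omega<\kappa_n.$$

Then $\lambda(o')\le\lambda(o)$ for every successor $o'$ of $o$.

Now let $\xi$ be as in the statement, and consider a type met in $\langle\Delta_c\rangle(\hat\xi,\vec q)$. If it is not recursive, it does not depend on $\xi$, so it is $\mu(o)$-open. If it is recursive, it is an iterated product with $\mu(o)$-open domains. Its codomains have the form $\xi(o')$ with $o'$ a successor of $o$, because $[\![\vec w]\!](\vec q,\vec g{\restriction}\mu(o))\sqsubseteq[\![\vec w]\!](\vec q,\vec g)$. By Lemma 3, it is $\lambda(o)$-open. We conclude by Lemma 4(4) and the observation. ∎

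In (C), a *selector for* $\xi$ is a map $\chi(o,e)$, defined for $e\in\xi(o)$, such that $\chi(o,e)$ is in $\xi(o)$, is coherent with $e$, and does not change when $o$ and $e$ increase.

**Lemma 8.** *In (C), assume $s_I\ne\mathsf{Prop}$. Every selector $\chi$ for a family $\xi$ induces a selector $F(\chi)$ for $F(\xi)$. Moreover, if $\xi\le\xi'$ and $\chi'$ is a selector for $\xi'$, then:*

1. *if $\chi'$ extends $\chi$, then $F(\chi')$ extends $F(\chi)$;*
2. *if $\chi'(o,e)\subseteq\chi(o,e)$ for all $e\in\xi(o)$, then $F(\chi')(o,e)\subseteq F(\chi)(o,e)$ for all $e\in F(\xi)(o)$.*

*Proof.* Fix once and for all a selector for every type. Let $o=\vec q\,\vec\jmath$ and $e\in F(\xi)(o)$, with $e\rhd c(\vec e)$. Let $A_k=\langle T_k\rangle(\hat\xi,\vec q,e_{<k})$.

If $T_k$ is not recursive, let $g_k$ be the image of $e_k$ under the fixed selector of $A_k$. If $T_k\approx(\Theta)X\vec w$ is recursive, let

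$$g_k=\mathrm{tab}\Big(\vec h\in\langle\Theta\rangle(\vec q,e_{<k})\ \mapsto\ \chi\big([\![\vec w]\!](\vec q,e_{<k},\vec h),\ e_k\cdot\vec h\big)\Big).$$

In both cases, $g_k$ is in $A_k$ and is coherent with $e_k$. In the second case, this uses Lemma 2(4).

By induction on $k$, the tuples $g_{<k}$ and $e_{<k}$ lie in one component of the corresponding prefix of $\langle\Delta_c\rangle(\hat\xi,\vec q)$, so they give the same type $A_k$. Hence $\vec g\sim\vec e$, and their indices lie in one component. Therefore $F(\chi)(o,e)=\mathrm{con}_c(\vec g)$ is in $F(\xi)(o)$ and is coherent with $e$.

No $g_k$ changes when $o$ and $e$ increase. Finally, $\chi$ is only used in the displayed tables, whose domains do not depend on $\xi$. This gives (1) and (2). ∎

**Theorem 2 (Existence of the models).** *In both (N) and (C), every signature has an interpretation satisfying (A1)–(A4).*

*Proof.* By induction on the signature. For the last declaration $I$, define $I_\alpha$ by (A2). This sequence is increasing if $I$ is inductive, and decreasing otherwise.

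We show by induction on $\alpha$ that $I_\alpha$ is a family, that $I_\alpha\le I_\alpha$, and that each $I_\alpha(o)$ is flat or $\lambda(o)$-open as in Lemma 7. The last two properties follow from Lemmas 6 and 7, since they pass to unions and intersections. They give the required level and, as the sequence is monotone, (A4) up to $\alpha$.

It remains to provide selectors in (C) when $s_I\ne\mathsf{Prop}$. We construct a selector $\chi_\alpha$ for $I_\alpha$ in the same induction.

- If $I$ is inductive, we maintain that later selectors extend earlier ones. By Lemma 8(1), the maps $F(\chi_\beta)$ for $\beta<\alpha$ extend one another. Let $\chi_\alpha$ be their common extension.
- If $I$ is coinductive, we maintain that later selectors return larger values. By Lemma 8(2), for $e\in I_\alpha(o)$, the values $F(\chi_\beta)(o,e)$ with $\beta<\alpha$ form a chain. Let $\chi_\alpha(o,e)$ be its union. It is coherent with $e$. It belongs to every $F(I_\beta)(o)$ with $\beta<\alpha$, since these sets are closed under enlarging values.

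By (A4) and Lemma 6, the sequence $F(I_\beta)$ is monotone too, so $I_{\alpha+1}=F(I_\alpha)$. There are fewer than $\kappa$ components in $O$ and fewer than $\kappa$ types of level $s_I$, hence fewer than $\kappa$ families. So the sequence is constant from some ordinal below $\kappa$ on, and $I_\kappa=F(I_\kappa)$. ∎

## 5 Normalization and consistency

**Theorem 3 (Strong normalization).** *Let $\sigma\le\mathsf{Set}$. If $\Gamma\vdash t:T$ in $\mathrm{CIC}_\sigma$, then $t$ and $|t|$ are SN. In the empty environment, no term has type $\bot$, and every term of type $nat$ reduces to a numeral.*

*Proof.* We use (N). Let $\rho$ map each term variable $x$ to $(x,\emptyset)$. By Theorem 1 and induction on the validity of $\Gamma$, we have $\rho\models\Gamma$. Hence $[\![t]\!]\rho\in\top$, so $|t|$ is SN. Erasing sizes maps reduction steps to reduction steps, so $t$ is SN.

If $\vdash t:\bot$, apply $[\![t]\!]\rho$ to $(\bot,\{\ulcorner\mathsf{Ne}\urcorner\})\in\mathcal U_{\mathsf{Prop}}$. This gives an element of $\mathsf{Ne}$ whose term is closed, which is impossible. For the same reason, by induction on $\alpha$, a closed term in $nat_\alpha$ reduces to a numeral. ∎

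Since $\to$ is orthogonal, the usual conversion is therefore decidable on typable terms. Theorem 3 also supplies the normalization hypothesis under which type-checking and size inference for CIC^ are shown decidable in [5].

Let $=$ be the usual inductive equality. The *classical axioms* are the following, at every universe level:

- global choice: $(A:\mathsf{Type}_n)\,\neg\neg A\Rightarrow A$;
- functional extensionality: pointwise equal dependent functions are equal;
- propositional extensionality: equivalent propositions are equal.

Since $\neg\neg(A+\neg A)$ is provable, global choice gives excluded middle in the strong form $(A:\mathsf{Type}_n)\,A+\neg A$.

**Theorem 4 (Classical consistency).** *In $\mathrm{CIC}_{\mathsf{Prop}}$, the classical axioms do not prove $\bot$. Moreover, every sentence of higher-order arithmetic that they prove is true in the standard model.*

*Proof.* We use (C), where the only flat types are $\emptyset$ and $\top$. Thus $\langle\bot\rangle=\emptyset$, and a product of propositions is inhabited iff all its codomains are. By Definition 4, an equality between two elements of a type is inhabited iff they lie in the same component.

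Functional extensionality is then Lemma 3(2). Two equivalent propositions contain the same code, so they lie in the same component of $\mathcal U_{\mathsf{Prop}}$. The type $\neg\neg A$ is inhabited iff $A$ is. Choose an element in every non-empty type. This defines a locally constant map on $\langle A:\mathsf{Type}_n,\,h:\neg\neg A\rangle$, whose table inhabits global choice.

Hence every environment of classical axioms is satisfied by some valuation, and Theorem 1 gives consistency.

For the second claim, every element of $\langle nat\rangle$ contains the value of exactly one numeral, by induction on stages. So the components of $\langle nat\rangle$ are the natural numbers. Those of $\mathcal U_{\mathsf{Prop}}$ are the two truth values. Application maps the components of a function type to functions between sets of components. This map is injective by Lemma 3(2) and surjective by Lemma 2(3).

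The components of the simple types over $nat$ and $\mathsf{Prop}$ thus form the full type hierarchy. By induction, every term built from variables, zero, successor, abstraction, application, implication and universal quantification has its standard meaning there. We conclude by Theorem 1. ∎

The bounds on $\sigma$ in both theorems are optimal. The next proof only uses the usual conversion.

**Theorem 5 (Optimality).**

1. *In $\mathrm{CIC}_{\mathsf{Set}}$, the assumption $dec:(A:\mathsf{Set})\,A+\neg A$ proves $\bot$.*
2. *In $\mathrm{CIC}_{\mathsf{Type}_1}$, there is a closed term of type $\bot$ with an infinite weak head reduction.*

*Proof.* Let $unit:\mathsf{Set}$ be the inductive type with one constant constructor $tt$.

(1) Apply (rec) to the type $unit^i\Rightarrow bool$ and the body

$$[x]\ \mathsf{case}\,(dec\ unit^i)\,\{inl\Rightarrow[y]\,not\,(f\,y),\ \ inr\Rightarrow[h]\,true\},$$

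where tags are omitted. This gives $g:unit\Rightarrow bool$ with $g\,tt\to^*B(dec\ unit)$, where

$$B(z)=\mathsf{case}\,z\,\{inl\Rightarrow[y]\,not\,(g\,y),\ \ inr\Rightarrow[h]\,true\}.$$

We can prove $\neg(B(z)=g\,tt)$ by case analysis on $z:unit+\neg unit$. If $z$ is $inl\ y$, then $y$ is $tt$, and no boolean equals its negation. If $z$ is $inr\ h$, then $h\,tt:\bot$. Taking $z=dec\ unit$ contradicts reflexivity.

(2) Since $\mathsf{Prop}:\mathsf{Type}_1$, we can apply (rec) to the type $unit^i\Rightarrow\mathsf{Prop}$ and the body $[x]\,(y:unit^i)\,\neg(f\,y)$. This gives $R:unit\Rightarrow\mathsf{Prop}$ with $R\,tt\to^*(y:unit)\,\neg(R\,y)$. Let

$$\delta=[h:R\,tt]\,h\ tt\ h,\qquad\delta'=[y:unit]\ \mathsf{case}_{[z:unit]\neg(R\,z)}\,y\,\{tt\Rightarrow\delta\}.$$

Then $\delta:\neg(R\,tt)$ and $\delta':R\,tt$. So $\delta\,\delta':\bot$, and this term reduces to itself in three weak head steps. ∎

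Theorems 3, 4 and 5 together are the Main Theorem.

## 6 Conclusion and related works

Type-based termination with implicit sizes and a size $\infty$ is sound for the Calculus of Inductive Constructions, both for computation and for classical reasoning. The restriction on size variables in recursive bodies is used at a single point of the proof, the implication $(*)$, and Theorem 5 shows that it is needed there. We now compare these results with earlier work.

**Sized dependent types.** The closest results are those of Grégoire and Sacchini [11] and of Sacchini [18, 19]. They prove strong normalization for calculi in which the occurrences of size variables are restricted more severely than in CIC^. Here, sized types may be passed as arguments and computed by functions, and the only restriction is the one in (rec). Barras [3] builds set-theoretic models of type-based termination in which stages are explicit ordinals. Blanqui [6, 7] handles rewrite rules, which we do not, but has no hierarchy of universes.

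**Explicit sizes.** Abel, Vezzosi and Winterhalter [2] prove normalization for a predicative theory with sized natural numbers and irrelevant size quantifiers. Chan [8] and Laarakker, Otten and van den Berg [14] obtain consistency for theories with explicit size quantifiers and no size $\infty$. These systems have higher-rank size polymorphism, which CIC^ does not have.

**Models.** Strong normalization was proved by Luo [15] for universes above an impredicative sort, and by Werner [20] for strong elimination. From Miquel [16, 17], we take the idea of interpreting untyped terms in a large coherence space, with types as upward closed sets named by atoms. Our application and abstraction are those of graph models [10]. The conditions on terms are those of Tait's saturated sets, and the induction on stages is standard [4, 1].

We add three ingredients. Terms are part of the arguments of semantic functions, so that case analysis can inspect a proof that carries no value. Components provide the equality needed for indices. Selectors make this equality extensional.

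**Cardinals.** Each derivation uses finitely many inaccessible cardinals. Some assumption of this kind is necessary for Theorem 4, since the classical calculus without sizes already interprets ZFC with any given finite number of inaccessibles [21]. We do not claim that the assumption is optimal for Theorem 3.

**Extensions.** We have not treated $\eta$-conversion, mutual or nested declarations, or the local and global definitions of [9]. Subject reduction and size inference for the relaxed rule (rec) also remain to be studied. Our proofs depend on neither.

## Proofs

### Remark about the presentation of CIC^

Figure 1 has no transitivity rule, but transitivity is admissible. One shows that $T\le U\approx U'\le V$ implies $T\le V$, by induction on the total size of the two derivations. The cases (conv) and (refl) are immediate. Otherwise, by confluence, both derivations end with the same rule, and the induction hypothesis applies to the components.

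Positivity is sometimes defined by quantifying over substitutions instead of using a hypothesis. For a size variable $i$, this gives in particular $U\le U^\infty$, where $U^\infty=U\{i\mapsto\infty\}$. Let $U'=U\{i\mapsto i'\}$. We show that $U\le U^\infty$ implies $U\le U'$ under $i\le i'$, and that $U^\infty\le U$ implies $U'\le U$. The proof is by simultaneous induction on derivations, with both sides taken up to conversion.

- For (refl), substituting $i'$ for $i$ in $U\approx U^\infty$ gives $U'\approx U^\infty\approx U$.
- Rule (sort) cannot occur, and (conv) is immediate.
- For (prod) and (data), confluence lets us apply the induction hypothesis to the components. For the size $a$ in (data), $a\le a'$ always holds, and $a^\infty\le a$ forces $i\notin\mathcal V(a)$.

The case of a term variable $x$ reduces to this one. Substitute $J^i$ for $x$, where $i$ is fresh and $J$ is a fresh inductive name with empty polarity. The terms $J^i$ and $J^{i'}$ then behave like two variables under the hypothesis $x\le x'$.

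Finally, a declaration with uniform parameters is the special case in which every recursive occurrence of $X$ is applied to $\vec x$.

### Proof of Lemma 1

Let $u$ be a variable or a redex. A term $E[u]$ is not an abstraction, a constructor term, an applied cofixpoint, or a $\mathsf{fix}_k$ applied to at most $k$ arguments. Hence no redex of $E[u]$ lies strictly above the hole. This gives (1).

For (2), use induction on the sum of the reduction heights of the components of the redex. A step at the root gives the contractum. Any other step gives a redex whose contractum is a reduct of the original contractum.

For (3), it suffices to treat one step $t\to_w t'$. Use induction on the sum of the heights of $t$ and of the terms in $E$. By the first paragraph, a step from $E[t]$ either gives $E[t']$, or takes place in a term of $E$ or elsewhere in $t$. In the latter cases, it gives some $E'[u]$ with $u\to_w u'$ and $E[t']\to^*E'[u']$. The induction hypothesis applies. ∎

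### Proof of Lemma 2

(1) If $e_1\mapsto\tau_1$ and $e_2\mapsto\tau_2$ both contribute to an application, then $e_1$ and $e_2$ have a common upper bound. So $\tau_1$ and $\tau_2$ do not conflict. If two tokens $e_1\mapsto\tau_1$ and $e_2\mapsto\tau_2$ of $\mathrm{lam}(\varphi)$ were in conflict, then $e_1$ and $e_2$ would have an upper bound $e$, and $\varphi(e)$ would contain the conflicting tokens $\tau_1$ and $\tau_2$. Thus application and abstraction produce values. The same is clear for $\mathrm{con}_c$ and $d/k$.

The continuity of these operations follows from their definitions. For composition, a token of the result depends on fewer than $\kappa$ intermediate tokens, and $\kappa$ is regular. Applying $\mathrm{lam}(\varphi)$ to $e$ gives the union of the $\varphi(e')$ over all small $e'\sqsubseteq e$, which is $\varphi(e)$.

(2) Iterate from $\emptyset$, taking unions at limits. The union of a chain of values is a value, so the iteration reaches the least fixpoint. Every iterate is continuous in $\vec e$ by induction, and so is their union.

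(3) Assume that $\vec e\equiv o\in O$ and $\vec e\sqsubseteq\vec e\,'$. The tuple with the terms of $o$ and the values of $\vec e\,'$ is in the component of $o$ and is equivalent to $\vec e\,'$. This gives monotonicity. If $O$ is $\lambda$-open, then $\vec e{\restriction}\lambda\equiv o{\restriction}\lambda\sim o$, which gives continuity.

(4) A token of $\mathrm{tab}(\varphi)$ has the form $\vec e\mapsto\tau$ with $\vec e\in O$ and $\tau\in\varphi(\vec e)$. A conflicting token of $g$ would have the form $\vec e\,'\mapsto\tau'$, with $\vec e\,'$ coherent with $\vec e$ and $\tau'$ in conflict with $\tau$. The componentwise union $\vec h$ of $\vec e$ and $\vec e\,'$ is in $O$. Then $\tau\in\varphi(\vec h)$ and $\tau'\in g\cdot\vec h$, contradicting the hypothesis. ∎

### Proof of Lemma 3

(1) The set $\Pi(A,B)$ is closed under enlarging values. If all the $B(e)$ are flat, then membership depends on terms only.

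Now let $A$ be $\mu$-open and all the $B(e)$ be $\lambda$-open, with $\lambda>\mu$ a limit. Let $g\in\Pi(A,B)$ and $e\in A$. Every token $e'\mapsto\tau$ with $e'\sqsubseteq e{\restriction}\mu$ and $\tau\in V_\lambda$ is in $V_\lambda$. Hence

$$(g{\restriction}\lambda)\cdot e\ \sqsupseteq\ \big(g\cdot(e{\restriction}\mu)\big){\restriction}\lambda\ \in\ B(e{\restriction}\mu)=B(e),$$

and both elements have the same term. Thus $\Pi(A,B)$ is $\lambda$-open.

The map $B$ takes at most one value on each component of $A$. So a suitable $\lambda$ exists below $\kappa$, and it exists below $\kappa_n$ when all the types have level $\mathsf{Type}_n$.

In (N), the terms in $\Pi(A,B)$ are SN because $A$ contains a variable. The inclusion of $\mathsf{Ne}$ and closure under expansion follow from Lemma 1 with $E=[\,]\,u$.

In (C), choose a selector $\chi_C$ for every type $C$, and let

$$\chi(g)=\mathrm{tab}\big(e\in A\mapsto\chi_{B(e)}(g\cdot e)\big).$$

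This is in $\Pi(A,B)$, and it is coherent with $g$ by Lemma 2(4). It depends only on the components of the elements $g\cdot e$. Hence $\chi$ is a selector.

(2) If $g\sim g'$, then $g\cdot e\sim g'\cdot e$ by monotonicity. Conversely, if this holds for all $e\in A$, then $g\sim\chi(g)=\chi(g')\sim g'$.

(3) The map $\mathrm{El}$ respects $\approx$, and it sends the elements of $\mathsf{Ne}$ to the flat type $\mathsf{Ne}$. This gives the first two conditions of Definition 2. Codes of types of level $\mathsf{Type}_n$ lie in $V_{\kappa_n}$, and codes of flat types lie in $V_{\kappa_0}$. So $\mathcal U_{\mathsf{Type}_n}$ is $\kappa_n$-open and $\mathcal U_{\mathsf{Prop}}$ is $\kappa_0$-open. Levels are cumulative by definition. In (C), $e\mapsto\{\ulcorner\mathrm{El}(e)\urcorner\}$ is a selector. ∎

### Proof of Lemma 4

(1) By induction on $t$, using Lemma 2. For case analysis, a match persists when the element increases, and it is already present in the restriction to $V_\omega$.

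For a product, $B$ is locally constant by the induction hypothesis, so Lemma 3 applies. If the product is defined at $\rho$, then $A$ and $B$ are unchanged at every larger valuation. This gives monotonicity.

Let $A$ be $\mu$-open. By induction, $A$ is already defined at some restriction of $\rho$, and so is each $B(e{\restriction}\mu)$. There are fewer than $\kappa$ elements $e{\restriction}\mu$, so one restriction works for all of them. By monotonicity, it then works for every $B(e)$. This gives continuity.

(2) By induction on $t$.

(3) Every clause of Definition 3 respects $\equiv$, and tags only enter through term components. So it suffices to consider the generating equations at the root. For $\beta$-reduction, use (2) and Lemma 2(1). For case analysis, $[\![c(\vec p;\vec u)]\!]\rho$ matches $c([\![\vec u]\!]\rho)$. For a fixpoint or cofixpoint $r$, the fixpoint equation and (2) show that $[\![r]\!]\rho$ and $[\![r^\circ]\!]\rho$ have the same value. Their applications to the same arguments then have the same value too. In each case, the term components of the two sides are convertible.

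(4) Assume that all the types met are $\lambda$-open, and let $\vec e\in\langle\Delta\rangle\rho$. By induction on $k$, $e_{<k}{\restriction}\lambda$ lies in the corresponding prefix of the telescope. By (1), it gives the same $k$-th type as $e_{<k}$, and this type contains $e_k{\restriction}\lambda$. Closure under enlarging values is proved in the same way.

A common $\lambda$ exists by induction on the length of $\Delta$. Indeed, a prefix that is $\mu$-open with $\mu<\kappa_n$ has fewer than $\kappa_n$ components, so fewer than $\kappa_n$ types are met at the next position. The same argument with $\kappa$ in place of $\kappa_n$ shows that $\langle\Delta\rangle\rho$ is open. ∎
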